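\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{result}{Result}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mpp}{\mathfrak{p}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Multiplicities of Schr\"odinger Operators]{Eigenvalue Multiplicities of Schr\"odinger Operators on Compact Symmetric Spaces}
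\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J50, 53C35, 35P20}
\keywords{Schr\"odinger operator, eigenvalue multiplicity, symmetric space, Hill operator}

\begin{abstract}
We show that a Schr\"odinger operator $\Delta+V$ on an irreducible compact symmetric space of rank at least two has the same eigenvalue multiplicities as $\Delta$ only if $V$ is constant. In fact, for every non-constant continuous $V$, suitable translates of the spectrum become dense in a fixed interval. Among symmetric spaces of compact type with commensurable eigenvalues, this stronger property holds precisely for those with no sphere as a direct factor. We also prove the statement on multiplicities for smooth potentials on rational flat tori of dimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $M$ be a closed connected Riemannian manifold with Laplacian $\Delta\ge0$, and let $V$ be a continuous real function on $M$. The {\bf eigenvalue set} $\Spec(\Delta+V)$ is the set of distinct eigenvalues of $\Delta+V$. Listing their multiplicities in order gives the {\bf multiplicity sequence}, which contains no explicit information about the sizes of the eigenvalues.

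The Laplacian of a compact symmetric space has very large multiplicities, and it is an old question whether they can survive a perturbation. Yau \cite{Yau} asked whether a metric on $S^2$ with multiplicity sequence $1,3,5,\dots$ must be round. Zelditch \cite{Zelditch} showed that such a metric is Zoll, and he studied the same question for the other spaces of rank one. The corresponding {\bf maximal degeneracy problem for potentials} is the following:
\begin{quote}
\emph{If $\Delta+V$ has the multiplicity sequence of $\Delta$, must $V$ be constant?}
\end{quote}

The known answers concern rank one. Borg \cite{Borg} proved that a potential on the circle is constant if all periodic and antiperiodic eigenvalues but the lowest are double. On the other spaces of rank one the spectrum of $\Delta+V$ falls into widely separated clusters, which Weinstein \cite{Weinstein} described in terms of the averages of $V$ over closed geodesics. These averages determine $V$ on the projective spaces, and the problem then has an affirmative answer; see Guillemin \cite{Guillemin}. On spheres they vanish for odd potentials, and a finer analysis is needed. For $S^2$ it was carried out by Widom \cite{Widom}.

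This article treats higher rank, where we know of no earlier solution. There are two obstacles. First, the gaps in the spectrum of $\Delta$ may be small compared with $V$, so that there are no clusters. Second, the natural substitute for the geodesic averages, namely the averages over maximal flat tori, usually loses information; see \cite{Grinberg}. For example, the function $\operatorname{Re}\operatorname{Tr}$ on $\operatorname{SU}(n)$ has average zero over every such torus.

We call a compact symmetric space {\bf rational} if all eigenvalues of $\Delta$ are rational multiples of one number. Every irreducible symmetric space of compact type is rational; in particular, so is every compact simple Lie group with a bi-invariant metric. We prove the following.

\begin{result}
Let $M$ be a rational compact symmetric space.
\begin{enumerate}
\item Suppose that $M$ is of compact type and has no sphere as a direct factor. If $V$ is continuous and non-constant, then suitable translates of $\Spec(\Delta+V)$ become dense in a fixed interval. {\rm(}See Theorem~\ref{Thm:Main}.{\rm)}
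\item For such $M$, the operator $\Delta+V$ has the multiplicity sequence of $\Delta$ only if $V$ is constant. This applies to every irreducible space of compact type and rank at least two. {\rm(}See Corollary~\ref{Cor:Main}.{\rm)}
\item The conclusion of {\rm(2)} also holds if $M$ is a flat torus of dimension at least two and $V$ is smooth. {\rm(}See Theorem~\ref{Thm:Torus} and Corollary~\ref{Cor:Torus}.{\rm)}
\end{enumerate}
\end{result}

\noindent
No smallness or symmetry of $V$ is assumed. The exclusion of sphere factors in (1) is necessary (Remark~\ref{Rem:Sharp}). We do not address Yau's problem for metrics. Nor do we treat the multiplicity problem for spaces with a sphere factor, or for spaces having both flat and non-flat factors.

The proof of (1) attaches a Hill operator to each maximal flat and each suitable direction in it. The eigenvalues of all these operators reappear, after translation, in the high spectrum of $\Delta+V$. If no interval is filled, they cannot change as the flat moves through $M$. An open spectral gap would then give a map from the isometry group to the circle that winds along a one-parameter subgroup, and semisimplicity forbids this.

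Section~\ref{Sec:Main} contains the results for spaces of compact type. Section~\ref{Sec:Torus} deals with tori, where there is only one maximal flat and a different argument is required.

\section{Proof of the main result}\label{Sec:Main}

\noindent
Throughout this section $M=G/K$ is a rational symmetric space of compact type. Here $G$ is the identity component of the isometry group, $K$ is the stabilizer of a point $o$, and $K_0$ is the identity component of $K$. The metric comes from an invariant inner product on $\mg=\mk\oplus\mpp$. Fix a maximal abelian subspace $\ma\subset\mpp$ and let $F=\exp(\ma)\cdot o$. Let $\Sigma\subset\ma$ be the restricted root system, with multiplicities $m_\alpha$, Weyl group $W$ and a choice of positive roots. Put
$$
\rho=\tfrac12\sum_{\alpha>0}m_\alpha\alpha,\qquad c(\mu)=|\mu|^2+2\ip{\mu}{\rho}.
$$
Let $P$ be the lattice of all $\nu\in\ma$ for which $e^{i\ip{\nu}{X}}$ defines a function on the torus $F$, and let $P^+$ be its set of dominant elements. Write $Q$ for the lattice spanned by the root system $R=2\Sigma$, and $Q^+$ for the set of sums of positive elements of $R$, including $0$. Then $Q\subset P$, and $P$ is contained in the weight lattice of $R$.

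We use two standard facts.

\medskip
\noindent
{\bf (A)} (See \cite{Takeuchi}.) The space $L^2(M)$ is the sum of pairwise inequivalent irreducible $G$-modules $E_\mu$, $\mu\in P^+$, and $\Delta$ acts on $E_\mu$ by $c(\mu)$. Finite sums are uniformly dense in $C(M)$. Each $E_\mu$ has a unique highest weight vector $\varphi_\mu$ with $\varphi_\mu(o)=1$. With a suitable sign convention,
$$
\varphi_\mu(\exp X\cdot x)=e^{i\ip{\mu}{X}}\varphi_\mu(x)\quad(X\in\ma),\qquad \varphi_\mu\varphi_\nu=\varphi_{\mu+\nu}.
$$
The centralizer of $\mu$ in $G$ acts on $\varphi_\mu$ by a character. All this holds for any compact symmetric pair with $G$ connected, semisimple or not.

\medskip
\noindent
{\bf (B)} The frequencies that occur in the restrictions to $F$ of functions in $E_\mu$ are exactly the $W$-conjugates of the dominant $\nu$ with $\mu-\nu\in Q^+$. Indeed, they are the frequencies of the zonal spherical function. This is a Jacobi polynomial $\sum a_\nu e^{i\ip{\nu}{X}}$ in the sense of \cite{HO}, with $W$-invariant coefficients and $a_\mu>0$. The positivity of the remaining coefficients follows by downward induction over dominant $\nu$ from
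$$
(c(\mu)-c(\nu))\,a_\nu=2\sum_{\alpha>0}m_\alpha\sum_{j\ge1}\ip{\nu+2j\alpha}{\alpha}\,a_{\nu+2j\alpha}.
$$

\medskip
Since $c(\mu+\nu)-c(\mu)-c(\nu)=2\ip{\mu}{\nu}$, rationality means that the inner product on $P$ is a multiple of an integral one. As $4\rho\in P$, it follows that
\begin{equation}\label{eq.delta}
\Spec(\Delta)\subset\delta\Z\quad\text{for some }\delta>0.
\end{equation}

\begin{dfn}
We say that the spectrum of $\Delta+V$ {\bf fills an interval} if there are an interval $I$ of positive length and eigenvalues $c_m\to\infty$ of $\Delta$ such that
$$
\sup_{\lambda\in I}\dist\bigl(c_m+\lambda,\Spec(\Delta+V)\bigr)\longrightarrow0 .
$$
\end{dfn}

We first locate the mass of high powers of a highest weight vector. All $L^2$ norms are taken with respect to invariant probability measures.

\begin{lem}\label{Lem:Conc}
Let $0\ne\xi\in P^+$, let $L$ be the centralizer of $\xi$ in $G$, and let $N=L\cdot o$. For every $u\in C(M)$,
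$$
\lim_{n\to\infty}\frac{\|\varphi_\xi^n u\|_{L^2(M)}}{\|\varphi_\xi^n\|_{L^2(M)}}=\|u\|_{L^2(N)} .
$$
\end{lem}

\begin{proof}
Write $\varphi=\varphi_\xi$. Since $\Delta\varphi=c(\xi)\varphi$ and $\Delta\varphi^2=c(2\xi)\varphi^2$, we have $\ip{\nabla\varphi}{\nabla\varphi}=-|\xi|^2\varphi^2$, where the metric is extended bilinearly. Let $|\varphi|$ attain its maximum at $g\cdot o$. At that point $\nabla\varphi=i\varphi w$ for a real vector $w$, and so $|w|=|\xi|$.

The Killing field $Y$ generated by $\xi$ satisfies $Y\varphi=i|\xi|^2\varphi$. Hence $\ip{w}{Y}=|\xi|^2$ and $|Y(g\cdot o)|\ge|\xi|$. But $|Y(g\cdot o)|$ is the length of the $\mpp$-component of $\Ad(g^{-1})\xi$. Therefore $\Ad(g^{-1})\xi\in\mpp$, and this vector is $K$-conjugate to a dominant $\xi'\in\ma$. The vectors $\xi$ and $\xi'$ are $G$-conjugate, and both are dominant for a positive system of $G$ compatible with that of $\Sigma$. So $\xi'=\xi$ and $g\in LK$.

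Since $|\varphi|$ is $L$-invariant, its maximum set is exactly $N$. The probability measures proportional to $|\varphi|^{2n}$ are $L$-invariant and concentrate on $N$. They therefore converge weakly to the invariant measure of $N$.
\end{proof}

Call a non-zero subspace $\mt\subset\ma$ {\bf admissible} if it is spanned by vectors of $P$ and its dominant elements have non-empty interior in $\mt$. Given such a subspace, let $T$ be the closure of $\exp\mt$, let $L$ be the centralizer of $T$, and let $N=L\cdot o$. Then $L$ is connected, and $N$ is a compact symmetric space with maximal flat $F$ whose roots are the roots orthogonal to $\mt$. By (A), $L^2(N)$ is the sum of $L$-modules $E^N_\mu$, where $\mu\in P$ is dominant for these roots. The $T$-invariant functions on $N$ form the space
$$
\HH=\bigoplus_{\mu\perp\mt}E^N_\mu .
$$
Let $D$ be the self-adjoint operator on $\HH$ that acts on $E^N_\mu$ by $c(\mu)$. It is bounded below and has compact resolvent. For $g\in G$ define a $T$-invariant function on $N$ by
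$$
V_g(y)=\int_T V(g\tau\cdot y)\,d\tau .
$$

\begin{lem}\label{Lem:Limit}
Let $\mt$ be admissible. For $i=1,\dots,p$, let $g_i\in G$ and let $\lambda_i$ be an eigenvalue of $D+V_{g_i}$ on $\HH$. Given $\eps>0$, there are arbitrarily large eigenvalues $c$ of $\Delta$ such that
$$
\dist\bigl(c+\lambda_i,\Spec(\Delta+V)\bigr)<\eps\qquad(i=1,\dots,p).
$$
\end{lem}

\begin{proof}
Choose a real finite sum $V'$ of elements of the spaces $E_\mu$ with $\|V-V'\|_\infty<\eps/4$. By truncating eigenfunctions we obtain unit vectors $f_i\in\HH$, each a finite sum of elements of the spaces $E^N_\mu$, with
\begin{equation}\label{eq.approx}
\|(D+V'_{g_i}-\lambda_i)f_i\|<\eps/2 .
\end{equation}
On $N$ we have finite expansions
$$
(V'\circ g_i)f_i=V'_{g_i}f_i+\sum_{\mu\not\perp\mt}h_{i,\mu},\qquad h_{i,\mu}\in E^N_\mu .
$$
By admissibility there is a non-zero $\xi\in P^+\cap\mt$ that is orthogonal to none of the finitely many $\mu$ in these sums, and to no root other than those orthogonal to $\mt$. The centralizer of $\xi$ is then $L$.

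For $\mu\in P^+$ let $E'_\mu\subset E_\mu$ be the $L$-module generated by $\varphi_\mu$. It is irreducible, and restriction to $N$ maps it isomorphically onto $E^N_\mu$. Since $L$ acts on $\varphi_\xi$ by a character, $\varphi_\xi E'_\mu=E'_{\mu+\xi}$.

Now let $f\in E^N_\mu$, where $\mu$ need only be dominant for $N$. For large $n$ we have $\mu+n\xi\in P^+$. Let $J_nf$ be the unique element of $E'_{\mu+n\xi}$ that restricts to $\varphi_\xi^nf$ on $N$. Then
\begin{equation}\label{eq.lift}
J_{n+1}f=\varphi_\xi J_nf,\qquad
(\Delta-c(n\xi))J_nf=\bigl(c(\mu)+2n\ip{\mu}{\xi}\bigr)J_nf .
\end{equation}
Extend $J_n$ linearly to finite sums.

Fix $i$, drop it from the notation, and set
$$
\psi_n=J_nf-\sum_{\mu\not\perp\mt}\frac{J_nh_\mu}{c(\mu)+2n\ip{\mu}{\xi}} .
$$
For a fixed large $n_0$, equation~\eqref{eq.lift} gives
\begin{align*}
\psi_n&=\varphi_\xi^{\,n-n_0}\bigl(J_{n_0}f+O(1/n)\bigr),\\
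(\Delta+V'\circ g-c(n\xi)-\lambda)\psi_n&=\varphi_\xi^{\,n-n_0}\bigl(u+O(1/n)\bigr),
\end{align*}
with uniform error terms, where
$$
u=J_{n_0}\Bigl(Df-\sum h_\mu\Bigr)+(V'\circ g-\lambda)J_{n_0}f .
$$
On $N$ we have $|\varphi_\xi|=1$ and $u=\varphi_\xi^{n_0}(D+V'_g-\lambda)f$. By Lemma~\ref{Lem:Conc} and \eqref{eq.approx},
$$
\|(\Delta+V'\circ g-c(n\xi)-\lambda)\psi_n\|<\tfrac\eps2\|\psi_n\|
$$
for all large $n$. So $\Delta+V'\circ g$ has an eigenvalue within $\eps/2$ of $c(n\xi)+\lambda$. This operator is unitarily equivalent to $\Delta+V'$, and replacing $V'$ by $V$ moves eigenvalues by less than $\eps/4$. Thus $c=c(n\xi)$ works for every $i$ once $n$ is large.
\end{proof}

The next lemma is where semisimplicity is used.

\begin{lem}\label{Lem:Hill}
Let $X\in\mg$ and $\beta\in\R$. Let $g\mapsto q_g$ be a continuous map from $G$ to $C(\R/2\pi\Z,\R)$ such that $q_{g\exp(sX)}(x)=q_g(x+s)$. Suppose that the eigenvalues of $(-i\partial_x+\beta)^2+q_g$, counted with multiplicity, do not depend on $g$. Then every $q_g$ is a constant function.
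\end{lem}

\begin{proof}
We use the standard theory of Hill's equation $-y''+q_gy=\lambda y$; see \cite{MW}. Its discriminant $d_g(\lambda)$ is entire of order $1/2$ and is asymptotic to $e^{2\pi\sqrt{-\lambda}}$ as $\lambda\to-\infty$. The given eigenvalues are the zeros of $d_g-2\cos2\pi\beta$, with the same multiplicities. By Hadamard's factorization theorem, $d=d_g$ is independent of $g$.

Suppose that some $q_g$ is not constant. Borg's theorem \cite{Borg} then says that $d^2-4$ has a simple zero $\lambda_*$ other than its smallest zero. For every $g$, the periodic or antiperiodic solutions at $\lambda_*$ form a line $\R y_g$, which depends continuously on $g$ in $C^1$. The zeros of $y_g$ are simple, so their number $n$ in $\R/2\pi\Z$ is independent of $g$. Moreover $n\ge1$, because only the lowest periodic eigenfunction has no zeros.

Let $x_1(g),\dots,x_n(g)$ be these zeros, and put
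$$
\chi(g)=\exp i\bigl(x_1(g)+\dots+x_n(g)\bigr).
$$
Then $\chi$ is continuous and $\chi(g\exp(sX))=e^{-ins}\chi(g)$. On the universal cover of $G$ we can write $\chi=e^{i\theta}$ with $\theta$ real and continuous, and then $\theta(\exp(sX))=\theta(1)-ns$. This is impossible, since the universal cover is compact.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{Thm:Main}
Let $M$ be a rational symmetric space of compact type with no sphere as a direct factor. If $V$ is a non-constant continuous real function on $M$, then the spectrum of $\Delta+V$ fills an interval.
\end{thm}

\begin{cor}\label{Cor:Main}
Let $M$ be as in the theorem, and let $V$ be continuous and real. If the number of distinct eigenvalues of $\Delta+V$ in intervals of length one is bounded, then $V$ is constant. In particular, $V$ is constant if $\Delta+V$ has the multiplicity sequence of $\Delta$.
\end{cor}

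The first assertion of the corollary is immediate from the theorem. For the second, suppose that the multiplicity sequences agree. By the min-max principle, the $n$th distinct eigenvalue of $\Delta+V$ is within $\|V\|_\infty$ of the $n$th distinct eigenvalue of $\Delta$. By \eqref{eq.delta}, an interval of length one then contains at most $1+(1+2\|V\|_\infty)/\delta$ distinct eigenvalues of $\Delta+V$.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $\mt$ be admissible. The $j$th eigenvalue of $D+V_g$ is a continuous function of $g\in G$. If it is not constant, its range is an interval $I$ of positive length. Applying Lemma~\ref{Lem:Limit} to finer and finer finite subsets of $I$ shows that the spectrum of $\Delta+V$ fills $I$. We may therefore assume that
\begin{equation}\label{eq.iso}
\text{for every admissible $\mt$, the eigenvalues of $D+V_g$ are independent of $g$,}
\end{equation}
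and we must prove that $V$ is constant.

For $\nu\in P$, let $\widehat V(g,\nu)$ be the coefficient of $e^{i\ip{\nu}{X}}$ in the Fourier series of $X\mapsto V(g\exp X\cdot o)$. The group $W$ is realized by elements of $K_0$. So if $\widehat V(\cdot,\nu)$ vanishes identically, the same is true for every $W$-conjugate of $\nu$.

\medskip
\noindent
\emph{Step 1: the zero frequency.}
Take $\mt=\ma$. Then $\HH$ is one-dimensional and $D+V_g$ is the scalar $\widehat V(g,0)$. By \eqref{eq.iso} it is independent of $g$. After subtracting a constant from $V$ we may assume that $\widehat V(\cdot,0)=0$. Our aim is now to show that $V=0$.

\medskip
\noindent
\emph{Step 2: frequencies that are not multiples of roots.}
Let $e\in P$ be primitive and not proportional to a root. Then $e^\perp$ contains a regular vector. After applying an element of $W$ we may assume that $e^\perp$ meets the open dominant chamber. By rationality $e^\perp$ is spanned by vectors of $P$, so $\mt=e^\perp$ is admissible.

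For this choice $N=F$, and $\HH$ consists of the functions of $x=\ip{e}{X}\in\R/2\pi\Z$. With $\beta=\ip{e}{\rho}/|e|^2$ we have
$$
D=|e|^2\bigl((-i\partial_x+\beta)^2-\beta^2\bigr),\qquad
V_g\sim\sum_{j\in\Z}\widehat V(g,je)\,e^{ijx}.
$$
By \eqref{eq.iso}, Lemma~\ref{Lem:Hill} applies to $q_g=V_g/|e|^2$ and the vector $e/|e|^2\in\mg$. Hence every $V_g$ is constant. Together with Step 1 this gives
\begin{equation}\label{eq.roots}
\widehat V(\cdot,\nu)=0\quad\text{unless $\nu$ is a non-zero multiple of a root.}
\end{equation}

\medskip
\noindent
\emph{Step 3: reduction to root systems of type $C$.}
Suppose that $V$ has a non-zero component in $E_\mu$. Condition \eqref{eq.roots} defines a closed $G$-invariant subspace of $C(M)$, which must therefore contain $E_\mu$. By (B), every dominant $\nu$ with $\mu-\nu\in Q^+$ is a non-zero multiple of a root.

In particular, $\mu$ lies in the span of a single irreducible component $R'$ of $R$. Also $\mu\notin Q$, since otherwise we could take $\nu=0$. So $R'$ is reduced, because the weight lattice and root lattice of type $BC$ coincide. We may then take for $\nu$ the minuscule weight in $\mu+Q$; see \cite[\S13]{Humphreys}. Write $\nu=sa$ with $a\in R'$ and $s>0$. Since $\nu$ is minuscule, $2s=\ip{\nu}{a^\vee}=1$, so the root $a$ is twice a weight. This happens only for the long roots of type $C_r$, where $C_1=A_1$ and $C_2=B_2$.

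In standard coordinates,
$$
R'=\{\pm2\eps_l,\ \pm\eps_l\pm\eps_m\},\qquad \nu=\eps_1 .
$$
The dominant multiples of roots in $\eps_1+Q$ are the odd multiples of $\eps_1$. Hence $\mu=(2j+1)\eps_1$ for some $j\ge0$.

If $r=1$, the corresponding factor of the universal cover of $M$ is a sphere, and $E_\mu$ consists of odd functions on this sphere. The deck transformations commute with the connected isometry group of the universal cover. So they preserve the product decomposition and act on the sphere by $\pm\operatorname{Id}$. Since they fix the functions in $E_\mu$, they act trivially on the sphere. The sphere is then a direct factor of $M$, contrary to the hypothesis.

Thus $r\ge2$. If $j\ge1$, then $\mu-(\eps_1-\eps_2)=2j\eps_1+\eps_2$ is dominant and is not a multiple of a root. Hence $\mu=\eps_1$. We conclude that $V$ has at most one non-zero component for each irreducible component of $R$, and that each such component is of the form just described.

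\medskip
\noindent
\emph{Step 4: type $C_r$ with $r\ge2$.}
Suppose that $U\in E_{\eps_1}$ is a non-zero component of $V$. It is smooth and has mean zero. It is real because $-\eps_1\in W\eps_1$. Put $x_l=\ip{\eps_l}{X}$. By (B),
$$
U(g\exp X\cdot o)=\sum_{l=1}^r\bigl(a_l(g)\cos x_l+b_l(g)\sin x_l\bigr).
$$
The vector $\eps_r$ is a simple root of $\Sigma$, so the wall $\mt=\eps_r^\perp$ is admissible. For this choice $\HH=\bigoplus_{j\ge0}E^N_{j\eps_r}$. The operator $D$ is non-negative, and its kernel consists of the constants. Averaging over $T$ removes every frequency of $V$ except $\pm\eps_r$. Since $N=(L\cap K)\cdot F$, the function $V_g$ is determined by
\begin{equation}\label{eq.wall}
V_g(k\exp X\cdot o)=a_r(gk)\cos x_r+b_r(gk)\sin x_r\qquad(k\in L\cap K).
\end{equation}

Now suppose that $g\cdot o$ is a critical point of $U$. Then $b_l(gk)=0$ for all $l$ and all $k\in K$. Setting $X=0$ in \eqref{eq.wall} gives $a_r(gk)=a_r(g)$ for $k\in L\cap K$. Therefore
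$$
V_g=a_r(g)\,\eta,\qquad\text{where }\ \eta(k\exp X\cdot o)=\cos x_r .
$$
The function $\eta$ is the zonal spherical function in $E^N_{\eps_r}$. It does not depend on $g$ and has mean zero.

Let $\Lambda(s)$ be the lowest eigenvalue of $D+s\eta$. This is a concave function of $s$ with $\Lambda(0)=0$. For $s\ne0$ the constant function has Rayleigh quotient zero but is not an eigenfunction, so $\Lambda(s)<0$. It follows that $\Lambda$ is injective on $[0,\infty)$ and on $(-\infty,0]$. By \eqref{eq.iso}, as $g\cdot o$ ranges over the critical points of $U$, the number $a_r(g)$ takes at most two values, and at most one of these is non-negative.

In particular, for such $g$ the function $k\mapsto a_r(gk)$ is constant on the connected group $K_0$. Since $W$ permutes the $\eps_l$ transitively, we obtain
\begin{equation}\label{eq.zonal}
U(gk\exp X\cdot o)=a_r(g)\sum_{l=1}^r\cos x_l\qquad(k\in K_0).
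\end{equation}
The critical value at $g\cdot o$ is thus $ra_r(g)$. Consequently, the only non-negative critical value of $U$ is its maximum.

Choose $g$ so that $U(g\cdot o)$ is the maximum, and let $s=a_r(g)>0$. By \eqref{eq.zonal}, $U\circ g$ is $K_0$-invariant. Its gradient is therefore tangent to $F$ at the regular points of $F$, and by continuity at all points of $F$. Take $X$ with $x_1=\pi$ and $x_2=\dots=x_r=0$. Then $\exp X\cdot o$ is critical for the restriction of $U\circ g$ to $F$, hence for $U\circ g$. The corresponding critical value is $(r-2)s$. It is non-negative and smaller than the maximum $rs$, a contradiction. Hence $V=0$.
\end{proof}

\begin{rem}\label{Rem:Sharp}
The theorem fails whenever $M$ has a sphere $S^d$ as a direct factor. Let $V\ne0$ be a smooth odd function on $S^d$. By \cite{Weinstein}, the eigenvalues of $\Delta+V$ on $S^d$ differ from those of $\Delta$ by a sequence that tends to zero. If we regard $V$ as a function on $M$, then by \eqref{eq.delta} the image of $\Spec(\Delta+V)$ in $\R/\delta\Z$ has countable closure. So no interval is filled.
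\end{rem}

\begin{rem}
Several ingredients have antecedents. The description of the maximum set in Lemma~\ref{Lem:Conc} is close to a result of Clerc \cite{Clerc}. On flat tori, the reduction to Hill operators along rational directions goes back to Eskin, Ralston and Trubowitz \cite{ERT}. Gordon, Schueth and Sutton \cite[Section~2]{GSS} play the continuity of eigenvalues against the discreteness of an eigenvalue set, as we do in passing to \eqref{eq.iso}. If $P=Q$, Step 1 and (B) already finish the proof; this is the case in which the flat Radon transform is injective (compare \cite{Grinberg}).
\end{rem}

\section{A multiplicity result for flat tori}\label{Sec:Torus}

On a torus the preceding argument gives nothing, since translations change the Hill operators only by a shift. Instead we compare the small displacements of eigenvalues that belong to different lattice vectors of the same length.

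Let $M$ be a rational flat torus of dimension $d\ge2$, and let $P\subset\R^d$ be its lattice of frequencies. The inner product on $P$ is again a multiple of an integral one, and \eqref{eq.delta} holds. Let
$$
V=\sum_{\nu\in P}V_\nu e^{i\ip{\nu}{x}}
$$
be smooth and real. A unit vector $\omega$ is {\bf Diophantine} if there are $\gamma,\tau>0$ with $|\ip{\omega}{\nu}|\ge\gamma|\nu|^{-\tau}$ for all non-zero $\nu\in P$. Almost every unit vector has this property. For such $\omega$ put
$$
\Phi(\omega)=\sum_{\nu\ne0}\frac{|\nu|^2|V_\nu|^2}{4\ip{\omega}{\nu}^2}<\infty .
$$
The following lemma is a simple case of the non-resonant eigenvalue asymptotics studied in \cite{FKT}. We include a proof.

\begin{lem}\label{Lem:WKB}
Assume $V_0=0$, let $\omega$ be Diophantine, and let $C>0$. If $k\in P$ and $|k-t\omega|\le C$, then, as $t\to\infty$,
$$
\dist\bigl(|k|^2+t^{-2}\Phi(\omega),\Spec(\Delta+V)\bigr)=O(t^{-3}).
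$$
\end{lem}

\begin{proof}
Write $k=t\omega+b$. For $\psi=\exp(i\ip{k}{x}+u)$ we have
$$
(\Delta+V-|k|^2)\psi=\bigl(V-2i\ip{k}{\nabla u}+\Delta u-\ip{\nabla u}{\nabla u}\bigr)\psi .
$$
Since $\omega$ is Diophantine, $\ip{\omega}{\nabla}$ is invertible on smooth functions of mean zero. We solve successively
\begin{align*}
2i\ip{\omega}{\nabla u_1}&=V,\\
2i\ip{\omega}{\nabla u_2}&=\Delta u_1-2i\ip{b}{\nabla u_1},\\
2i\ip{\omega}{\nabla u_3}&=\Delta u_2-2i\ip{b}{\nabla u_2}-\ip{\nabla u_1}{\nabla u_1}-\Phi(\omega).
\end{align*}
The first two right-hand sides clearly have mean zero. The Fourier coefficients of $u_1$ are $-V_\nu/(2\ip{\omega}{\nu})$, so the mean of $\ip{\nabla u_1}{\nabla u_1}$ is $-\Phi(\omega)$. Hence the third has mean zero as well.

The functions $u_j$ are bounded in $C^2$, uniformly for $|b|\le C$. With $u=t^{-1}u_1+t^{-2}u_2+t^{-3}u_3$ we obtain
$$
(\Delta+V-|k|^2-t^{-2}\Phi(\omega))\psi=O(t^{-3})\psi,
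$$
and the lemma follows.
\end{proof}

\begin{thm}\label{Thm:Torus}
Let $M$ be a rational flat torus of dimension at least two, and let $V$ be smooth, real and non-constant. For every $p$ and every $\eps>0$, some interval of length $\eps$ contains $p$ distinct eigenvalues of $\Delta+V$.
\end{thm}

\begin{cor}\label{Cor:Torus}
On a rational flat torus of dimension at least two, a Schr\"odinger operator with smooth real potential has the multiplicity sequence of $\Delta$ only if the potential is constant.
\end{cor}

The corollary follows from the theorem by the min-max argument given after Corollary~\ref{Cor:Main}.

\begin{proof}[Proof of Theorem~\ref{Thm:Torus}]
We may assume $V_0=0$. Fix a Diophantine vector $\omega$. For $0\ne v\in P$, let $\sigma_v$ be the reflection in $v^\perp$. By rationality, $\sigma_v(qP)\subset P$ for some positive integer $q$. It follows that $\sigma_v\omega$ is Diophantine. The directions of the vectors $v$ are dense, so the vectors $\sigma_v\omega$ are dense in the unit sphere.

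Choose $\nu\ne0$ with $V_\nu\ne0$. Since $d\ge2$, the numbers $\ip{\sigma_v\omega}{\nu}$ come arbitrarily close to zero, and so $\Phi(\sigma_v\omega)$ is unbounded. We can therefore choose such reflections $\sigma_1,\dots,\sigma_p$ for which the numbers $\Phi(\sigma_i\omega)$ are distinct. Choose $q$ with $\sigma_i(qP)\subset P$ for all $i$.

For each large $t$ take $k\in qP$ within a fixed distance of $t\omega$. The vectors $\sigma_ik$ lie in $P$, have length $|k|$, and are within the same distance of $t\sigma_i\omega$. By Lemma~\ref{Lem:WKB}, $\Delta+V$ has eigenvalues
$$
|k|^2+t^{-2}\Phi(\sigma_i\omega)+O(t^{-3}),\qquad i=1,\dots,p .
$$
For large $t$ these are distinct and lie in an interval of length $\eps$.
\end{proof}

\end{document}
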